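\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\hX}{\widehat X}
\newcommand{\hw}{\widehat\omega}
\newcommand{\ddc}{dd^c}
\newcommand{\pl}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\loc}{\mathrm{loc}}

\title[A maximum principle on singular varieties]{A maximum principle for Gauduchon and Hermite--Einstein metrics on singular varieties}
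\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C55, 53C07, 32C15, 35B50}
\keywords{Singular Gauduchon metrics, barrier functions, singular Hermite--Einstein metrics}

\begin{document}

\begin{abstract}
We give a short proof of Pan's theorem that every compact hermitian variety has a Gauduchon metric conformal and quasi-isometric to the given one. The estimate comes from one explicit barrier and the interior Harnack inequality. We also give short proofs of the two companion results: the uniform Sobolev inequality on a resolution, and the existence and uniqueness of Hermite--Einstein metrics on stable reflexive sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A hermitian metric $\om_G$ in dimension $n\ge2$ is \emph{Gauduchon} when $\ddc\om_G^{n-1}=0$. On a compact manifold, each conformal class contains exactly one ray of such metrics \cite{Gau}. This gives a meaning to slopes in the absence of a K\"ahler form, and it allowed Li and Yau \cite{LY} to carry the Donaldson--Uhlenbeck--Yau theorem over to all compact complex manifolds.

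Both theorems are now known on singular spaces. Pan obtained the first for smoothable varieties in \cite{Pan22} and in general in \cite{Pan25}. The latter paper also proves the second, following the K\"ahler results of \cite{BS,CGN}. Its proofs go through Monge--Amp\`ere equations on singular Stein domains, Green function estimates in the manner of \cite{GPSS}, uniform Sobolev and Poincar\'e inequalities, and Moser iteration. The recent extension to $k$-Gauduchon metrics by Chen and Zhang \cite{CZ} rests on the same inequalities. Yin \cite{Yin} has constructed conformal Gauduchon metrics on all noncompact manifolds, but that existence theorem does not bound the conformal factor.

We reprove the main theorems of \cite{Pan25}, keeping their labels, without using any of its lemmas.
\begin{itemize}
\item \textbf{Singular Gauduchon metrics.} The chain of estimates above is replaced by a pointwise maximum principle.
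\item \textbf{Singular Hermite--Einstein metrics.} The same principle is combined with one matrix identity, which serves for the upper bound, the gradient estimate and uniqueness.
\end{itemize}

\subsection*{Singular Gauduchon metrics}
The main result is the following.

\begin{thmA}
For every compact hermitian variety $(X,\om)$ of dimension $n\ge2$, the regular locus carries a Gauduchon metric $\om_G$ which is conformal to $\om$ and satisfies $C^{-1}\om\le\om_G\le C\om$. Every Gauduchon metric on $X^{\rm reg}$ conformal to $\om$ is a constant multiple of $\om_G$.
\end{thmA}

The uniqueness assertion needs no bound on the competing metric. For statements of this kind on complements of pluripolar sets, see \cite{Yin}.

We keep the approximation of \cite{Pan25}. Let $\pi:\hX\to X$ be a log resolution obtained by finitely many blowups \cite{Hir}, with exceptional divisor $D$. Let $\theta$ be a closed $(1,1)$-form such that $\hw=\pi^*\om+\theta$ is a hermitian metric, and put $\om_\eps=\pi^*\om+\eps\hw$. For $\eps\in(0,1]$, Gauduchon's theorem provides a smooth $\rho_\eps>0$ with $\ddc(\rho_\eps\om_\eps^{n-1})=0$.

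\begin{thmAp}
One has $\sup\rho_\eps\le C\inf\rho_\eps$ with $C$ independent of $\eps\in(0,1]$. If $\inf\rho_\eps=1$, then along some sequence $\eps\to0$ the functions $\rho_\eps$ converge in $C^\infty_\loc(\hX\setminus D)$ to a solution of $\ddc(\rho\,\om^{n-1})=0$ with $1\le\rho\le C$.
\end{thmAp}

The idea is simple. The function $\rho_\eps$ solves a linear equation whose lower order terms are uniformly bounded. A small power $\psi$ of the norm of a section defining $D$ is bounded, while its Laplacian blows up along $D$, and the degeneration of $\om_\eps$ does not weaken this. Hence $1-\psi$ is a supersolution and $1+\psi$ is a subsolution near $D$. They control $\rho_\eps$ by its values on a fixed compact subset of $\hX\setminus D$, where the equation does not degenerate. Barriers of this shape go back to Jeffres \cite{Jef} in the study of conical K\"ahler metrics, and we pair them with a standard Phragm\'en--Lindel\"of argument.

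The Sobolev inequality of \cite{Pan25} is therefore not needed. It nevertheless has a short proof of its own.

\begin{thmB}
Let $\hw$ be any hermitian metric on $\hX$, let $\om_\eps=\pi^*\om+\eps\hw$, and let $1<q<\frac n{n-1}$. With $C$ independent of $\eps\in(0,1]$ and of $u\in L^2_1(\hX)$,
\[
\Big(\int_{\hX}|u|^{2q}\om_\eps^n\Big)^{1/q}\le C\int_{\hX}\big(|du|^2_{\om_\eps}+|u|^2\big)\om_\eps^n .
\]
\end{thmB}

We apply the Michael--Simon inequality in charts of $\hX$ and patch with a Hardy inequality. The use of Michael--Simon on complex subvarieties is an idea of Li and Tian \cite{LT}.

\subsection*{Singular Hermite--Einstein metrics}
Suppose now that $X$ is normal. For a torsion-free coherent sheaf $\CF$, choose a resolution $\sigma:Y\to X$ such that $\sigma^\sharp\CF:=\sigma^*\CF/\text{torsion}$ is locally free \cite{Ros}. Choose a smooth metric $h$ on this bundle and set
\[
\deg\CF=\int_Yc_1(\sigma^\sharp\CF,h)\wedge\sigma^*\om_G^{n-1}.
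\]
The sheaf is \emph{stable} if passing to a nonzero coherent subsheaf of smaller rank strictly lowers the slope $\deg/\mathrm{rank}$.

Let $\CE$ be reflexive of rank $r$, and put $Z=X^{\rm sing}\cup\mathrm{Sing}(\CE)$ and $X^\circ=X\setminus Z$. Take $\pi$ to be an isomorphism over $X^\circ$, with $D=\pi^{-1}(Z)$ and $E=\pi^\sharp\CE$ locally free. As in \cite{Pan25}, we fix two reference objects.
\begin{itemize}
\item A smooth metric $h_0$ on $E$ with $i\Theta(h_0)\ge-C\pi^*\om\otimes\Id$. Such metrics are constructed in \cite[Thm.~1.1]{CGN}.
\item A quasi-psh function $\vph_Z\le-1$ on $\hX$, smooth on $X^\circ$ and equal to $-\infty$ on $D$, such that $\pi^*\om+\ddc\vph_Z$ dominates a hermitian metric. An example is \eqref{phi} below.
\end{itemize}
We write $D'$ for the $(1,0)$-part of the Chern connection of $h_0$.

\begin{thmC}
Assume that $\CE$ is stable. There is exactly one smooth metric $h=h_0H$ on $\CE|_{X^\circ}$ such that:
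\begin{enumerate}
\item $\tr_{\om_G}i\Theta(h)=\lambda\Id$ for some $\lambda\in\mathbb R$;
\item writing $H=e^{-f/r}S$ with $\det S=1$, one has $\int f\,\om_G^n=0$ and, for some $C>0$,
\[
\Tr H\le C,\quad -C\le f\le-C\vph_Z,\quad e^{C\vph_Z}\le S\le e^{-C\vph_Z},\quad
\int_{X^\circ}\frac{|D'\log H|^2}{-\vph_Z}\,\om_G^n<\infty .
\]
\end{enumerate}
\end{thmC}

As in \cite{CGN,Pan25}, the metric is a limit of Hermite--Einstein metrics on $E$, and stability enters through the weakly holomorphic subbundles of Uhlenbeck and Yau \cite{UY}. Where they use powers of $H$, we use the resolvent $e^t(e^t+H)^{-1}$. The resulting identity \eqref{key} is a relative of those in \cite{Sim,NZ}, but it is purely algebraic. One compactness statement then gives both the upper bound on $H$ and the openness of stability, for which \cite{Pan25} adapts an argument of Bruasse \cite{Bru}.

\subsection*{Organization of the article}
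\begin{itemize}
\item Section~\ref{s1} fixes notation and recalls the interior Harnack inequalities.
\item Section~\ref{s2} proves the maximum principle.
\item Section~\ref{s3} deduces Theorems A and A$'$, and then proves Theorem B.
\item Sections~\ref{s4} and~\ref{s5} prove Theorem C.
\end{itemize}
The proof of Theorem A ends in Section~\ref{s31}.

\section{Preliminaries}\label{s1}

Varieties are reduced and irreducible. A hermitian metric on a variety is locally the restriction of one on an ambient open set of $\mathbb C^N$. We write $\ddc=i\pl\db$; the normalizing factor plays no role. For a metric $\gamma$ we put $\Delta_\gamma u=\tr_\gamma\ddc u$ and $|\pl u|^2_\gamma=\tr_\gamma(i\pl u\wedge\db u)$. The letters $c,C$ denote positive constants independent of $\eps$.

\subsection{Metrics on the resolution}
Let $Z$ be either $X^{\rm sing}$ or the set in Theorem C. We assume $Z\ne\emptyset$, since otherwise all the statements are classical. We identify the connected manifold $X^\circ=X\setminus Z$ with $\hX\setminus D$, where $D=\pi^{-1}(Z)=\bigcup D_i$ has simple normal crossings.

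Since $\pi$ is a composition of blowups, some combination of the $D_i$ with negative coefficients is $\pi$-ample. Thus there are $a_i>0$ and norms for the sections $s_i$ defining $D_i$ such that
\begin{equation}\label{phi}
\vph=\sum a_i\log|s_i|^2\quad\text{satisfies}\quad\om+\ddc\vph\ge c\,\hw\ \text{ on }X^\circ .
\end{equation}
The smooth extension of $\ddc\vph|_{X^\circ}$ to $\hX$ is one possible choice of $\theta$. Put
\[
\psi=e^{\delta\vph},\qquad\delta=\Big(4\sum a_i\Big)^{-1}.
\]
After rescaling the norms, $\vph\le-1$ and $\psi\le\frac12$.

We allow $\eps\in[0,1]$, with $\om_0=\om$. On $X^\circ$ we have
\begin{equation}\label{tors}
\om\le\om_\eps\le C\hw,\qquad|d\om_\eps|_{\om_\eps}+|\ddc\om_\eps|_{\om_\eps}\le C .
\end{equation}
Indeed, $d\om$ and $\ddc\om$ are bounded with respect to $\om$, because restricting an ambient form does not increase its norm. Moreover $d\om_\eps=(1+\eps)d\om$ and $\ddc\om_\eps=(1+\eps)\ddc\om$, and norms of forms decrease when the metric increases. (The same observation is made in \cite{CZ}.)

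Define $P_\eps u=n\,\ddc(u\,\om_\eps^{n-1})/\om_\eps^n$. By the Leibniz rule and \eqref{tors}, every real function $u$ satisfies
\begin{equation}\label{lower}
|P_\eps u-\Delta_{\om_\eps}u|\le C\big(|u|+|\pl u|_{\om_\eps}\big).
\end{equation}
From now on, $L$ denotes any one of the operators $P_\eps$ and $\Delta_{\om_\eps}$, with $\eps\in[0,1]$.

\subsection{Interior Harnack inequalities}
The operators $L$ are elliptic, with coefficients smooth on $X^\circ\times[0,1]$. Let $K\subset X^\circ$ be compact and let $v\ge0$ be a $C^2$ function on $X^\circ$. The Harnack and weak Harnack inequalities \cite[Thms.~8.20 and 8.18]{GT}, applied along chains of balls, give
\begin{align}
Lv=0\quad&\Longrightarrow\quad\max_Kv\le C_K\min_Kv,\label{H}\\
Lv\le1\quad&\Longrightarrow\quad\int_Kv\,\hw^n\le C_K\big(1+\min_Kv\big),\label{WH}
\end{align}
with $C_K$ independent of $\eps$. No sign condition on the zeroth order coefficient is required.

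\section{A uniform maximum principle}\label{s2}

\begin{lem}\label{barrier}
There is $\kappa\in(0,\max\psi)$, independent of $\eps$, such that
\[
L\psi>1+|L(1)|\quad\text{and}\quad L(\psi+\vph)>0\qquad\text{on }U:=\{0<\psi<\kappa\}.
\]
\end{lem}

\begin{proof}
Put $g=|\pl\vph|_{\om_\eps}$. Near a point of $D$, choose coordinates in which $\vph-\sum_{i\le k}a_i\log|z_i|^2$ is smooth, and let $m=\min_{i\le k}|z_i|$. In a small enough chart, $|\pl\vph|_{\hw}\ge c/m$, and $\psi\ge c\,m^{1/2}$ by the choice of $\delta$. Since $\om_\eps\le C\hw$ and $D$ is compact,
\[
g\ge c\,\psi^{-2}\quad\text{near }D.
\]
In particular $1+|\vph|\le Cg$ there. By \eqref{phi} we have $\Delta_{\om_\eps}\vph\ge-n$, and hence
\[
\Delta_{\om_\eps}\psi=\delta\psi\,\Delta_{\om_\eps}\vph+\delta^2\psi g^2\ge\delta^2\psi g^2-C .
\]
Together with \eqref{lower}, this gives near $D$
\[
1+|L(1)|\le Cg,\qquad L\vph\ge-Cg,\qquad L\psi\ge\Big(\frac c\psi-C\Big)g .
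\]
Both claims follow once $\psi$ is small enough.
\end{proof}

We fix the compact set $K=X^\circ\setminus U=\{\psi\ge\kappa\}$, which has nonempty interior.

\begin{prop}\label{MP}
Let $v\in C^2(X^\circ)$ be bounded above. If $Lv\ge0$ on $U$ and $v\le0$ on $K$, then $v\le0$ on $X^\circ$.
\end{prop}

\begin{proof}
The function $w=-\vph-\psi$ is positive, tends to $+\infty$ along $D$, and satisfies $Lw<0$ on $U$. If $v$ is positive somewhere, then $v/w$ attains a maximum $t>0$ at some $x\in U$. The function $v-tw$ is nonpositive and vanishes at $x$, so $L(v-tw)(x)\le0$. But $Lv-tLw>0$ on $U$.
\end{proof}

The following consequence will be used only for Theorem C.

\begin{cor}\label{mean}
If $u\in C^2(X^\circ)$ is bounded above and $\Delta_{\om_\eps}u\ge-A$ for a constant $A>0$, then $\int_K(\sup u-u)\,\hw^n\le CA$.
\end{cor}

\begin{proof}
We may assume $A=1$ and $\sup u=0$. Proposition~\ref{MP} applies to $u+\psi-\max_K(u+\psi)$ and gives $\min_K(-u)\le\frac12$. Now apply \eqref{WH} to $-u$.
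\end{proof}

\section{Singular Gauduchon metrics}\label{s3}

\subsection{Existence and uniqueness}\label{s31}

\begin{proof}[Proof of Theorems A and A$\,'$]
\textbf{Step 1: the bound.} Let $a=\min_K\rho_\eps$ and $b=\max_K\rho_\eps$. Consider the two bounded functions
\[
\rho_\eps-2b(1-\psi)\qquad\text{and}\qquad\tfrac a2(1+\psi)-\rho_\eps .
\]
They are nonpositive on $K$, because $\psi\le\frac12$. Since $P_\eps\rho_\eps=0$, Lemma~\ref{barrier} shows that both satisfy $P_\eps v>0$ on $U$. Proposition~\ref{MP} therefore gives $a/2\le\rho_\eps\le2b$ everywhere. By \eqref{H} we have $b\le C_Ka$, so
\[
\sup\rho_\eps\le4C_K\inf\rho_\eps .
\]

\textbf{Step 2: the limit.} Normalize $\inf\rho_\eps=1$. By interior Schauder estimates, a sequence $\rho_{\eps_j}$ with $\eps_j\to0$ converges in $C^\infty_\loc(X^\circ)$ to a function $\rho$ with $P_0\rho=0$ and $1\le\rho\le4C_K$. Set $\om_G=\rho^{1/(n-1)}\om$.

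\textbf{Step 3: uniqueness.} Let $\rho'>0$ be any smooth solution of $P_0\rho'=0$ on $X^\circ$, and let $t=\min_K\rho'/\rho$. The solution $t\rho-\rho'$ is bounded above, and it is nonpositive on $K$. By Proposition~\ref{MP}, $\rho'-t\rho\ge0$ on $X^\circ$. This solution vanishes at a point of $K$, so it vanishes identically by \eqref{H}.
\end{proof}

Step 3 has two further consequences. Every bounded solution of $P_0v=0$ is a multiple of $\rho$, since $v+A\rho>0$ for large $A$. Also, if we normalize $\rho_\eps(x_0)=\rho(x_0)$ at a fixed $x_0\in X^\circ$, then the whole family converges to $\rho$.

\subsection{Uniform Sobolev inequality}
Complex submanifolds of $\mathbb C^N$ are minimal. On any such submanifold of dimension $n\ge2$, the Michael--Simon inequality \cite{MS} therefore gives
\begin{equation}\label{MS}
\|v\|_{2n/(n-1)}\le C_n\|dv\|_2\qquad\text{for all }v\in C_c^\infty .
\end{equation}

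\begin{proof}[Proof of Theorem B]
Changing $\hw$ changes $\om_\eps$ by a uniform quasi-isometry, so we may use the metric of Section~\ref{s1}. Since $D$ has real codimension two, $C_c^\infty(X^\circ)$ is dense in $L^2_1(\hX)$. We may thus take $u\in C_c^\infty(X^\circ)$ real. All norms refer to $\om_\eps$, and $N(u)=\|u\|_2^2+\|\pl u\|_2^2$.

Let $\phi=-1/\vph\in(0,1]$ and $W=\phi^2\tr_{\om_\eps}\hw$. By \eqref{phi},
\[
\Delta_{\om_\eps}\phi=\phi^2\Delta_{\om_\eps}\vph+2\phi^{-1}|\pl\phi|^2\ge cW+2|\pl\phi|^2-n .
\]
One integration by parts and \eqref{tors} give
\[
\int u^2\Delta_{\om_\eps}\phi\;\om_\eps^n\le C\int\big(|u||\pl u|+u^2\big)|\pl\phi|\,\om_\eps^n\le\int u^2|\pl\phi|^2\om_\eps^n+CN(u).
\]
Combining the two, we obtain the Hardy inequality
\begin{equation}\label{hardy}
\int u^2\big(W+|\pl\phi|^2\big)\om_\eps^n\le CN(u).
\end{equation}

Cover $\hX$ by finitely many small coordinate balls $(V,w)$, each mapped by $\pi$ into the domain of a local embedding $z$ of $X$ in $\mathbb C^N$. The map $(z\circ\pi,\sqrt\eps\,w)$ embeds $V$ in $\mathbb C^{N+n}$, and the induced metric is uniformly equivalent to $\om_\eps$. So \eqref{MS} holds for $\om_\eps$ on $V$ with a uniform constant.

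Let $\chi$ run through a partition of unity subordinate to this cover. Since $|\pl\chi|^2\le C\tr_{\om_\eps}\hw$,
\[
|\pl(\chi\phi u)|^2\le C\big(|\pl u|^2+u^2|\pl\phi|^2+u^2W\big).
\]
Applying \eqref{MS} to each $\chi\phi u$ and using \eqref{hardy}, we get $\|u/\vph\|^2_{2n/(n-1)}\le CN(u)$. Finally, $\om_\eps^n\le C\hw^n$, so $\|\vph\|_s$ is uniformly bounded for every finite $s$. H\"older's inequality completes the proof.
\end{proof}

\section{Slope stability and its openness}\label{s4}

We now work in the setting of Theorem C, so $X$ is normal and $Z$ has codimension at least two. Put $\gamma_\eps=\rho_\eps^{1/(n-1)}\om_\eps$ and $dV_\eps=\gamma_\eps^n$. By Section~\ref{s31}, we can normalize so that $\gamma_\eps$ is uniformly equivalent to $\om_\eps$ and tends to $\gamma_0=\om_G$ in $C^\infty_\loc(X^\circ)$.

From now on $\Delta$ and the norms of forms refer to $\gamma_\eps$. Corollary~\ref{mean} remains valid for $\Delta$. The Gauduchon condition says that $\int\Delta u\,dV_\eps=0$ when $u\in C^\infty(\hX)$ and $\eps>0$, and also when $u\in C_c^\infty(X^\circ)$ and $\eps=0$. For endomorphisms, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm.

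Set $R_\eps=\tr_{\gamma_\eps}i\Theta(h_0)$, and define $\lambda_\eps\in\mathbb R$ by $\int\Tr(R_\eps-\lambda_\eps)\,dV_\eps=0$. We have $-C\om\le i\Theta(h_0)\le C\hw$ and $\hw\le C(\om+\ddc\vph_Z)$. Hence, for a suitable constant $C_1>0$,
\begin{equation}\label{R}
R_\eps\ge-C,\qquad\Tr R_\eps\le C+C_1\Delta\vph_Z,\qquad(1+|R_\eps|)\,dV_\eps\le C\hw^n .
\end{equation}
By dominated convergence, $\lambda_\eps\to\lambda_0$.

\subsection{Degree and curvature}
Let $\sigma=\pi\circ\nu$, where $\nu:Y\to\hX$ is a modification with $Y$ smooth. The form $\sigma^*\om_G^{n-1}$ is the bounded almost everywhere limit of the smooth $\ddc$-closed forms $\nu^*\gamma_\eps^{n-1}$. So the degree of a bundle on $Y$ does not depend on its metric. The degree of a sheaf does not depend on the resolution either, because on a higher model $\sigma^\sharp\CF$ is replaced by its pullback.

If $G\subset Y$ is a prime divisor with $\dim\sigma(G)\le n-2$, then
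\begin{equation}\label{exc}
0\le\int_G\nu^*\gamma_\eps^{n-1}\le C\int_G\nu^*\om_\eps^{n-1}\longrightarrow C\int_G\sigma^*\om^{n-1}=0 .
\end{equation}
By the Poincar\'e--Lelong formula, $\mathcal O(G)$ has degree zero.

\begin{lem}\label{CW}
Let $\CF\subset\CE|_{X^\circ}$ be a saturated coherent subsheaf, and let $q$ be the $h_0$-orthogonal projection onto it. Then $\CF$ extends to a coherent subsheaf of $\CE$, and
\[
2\pi n\deg\CF=\int_{X^\circ}\big(\Tr(R_0q)-|\db q|^2\big)\,dV_0 .
\]
\end{lem}

\begin{proof}
On a small connected neighborhood $V$ of a point of $Z$, embed $\CE$ in $\mathcal O_V^N$. After permuting coordinates, the generic fibers of $\CF$ are the graphs $\{y=Mx\}$ of a matrix $M$ of meromorphic functions on $V\setminus Z$. By Levi's theorem \cite[Ch.~9, \S5]{GR}, meromorphic functions on a normal space extend across analytic sets of codimension at least two. The sections $(x,y)$ of $\CE$ with $y=Mx$ then form a saturated coherent extension of $\CF$. Saturated extensions are unique, so these local ones glue.

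Choose $\sigma=\pi\circ\nu$ so that $\sigma^\sharp\CF$ and $\sigma^\sharp(\CE/\CF)$ are locally free. The kernel $F$ of $\nu^*E\to\sigma^\sharp(\CE/\CF)$ is a subbundle. The natural map $\sigma^\sharp\CF\to F$ is an isomorphism outside divisors of the kind in \eqref{exc}, so $\deg\CF=\deg F$. The formula is now the integrated Gauss--Codazzi equation for $F\subset\nu^*E$.
\end{proof}

The corresponding formula for saturated subsheaves of $E$ on the Gauduchon manifold $(\hX,\gamma_\eps)$, $\eps>0$, is classical \cite[Prop.~2.3]{Bru}. It shows in particular that their projections lie in $L^2_1$.

\subsection{Compactness and openness}
We use the following local regularity theorem \cite{UY,Pop}. If $q\in L^2_{1,\loc}$ is an endomorphism of a hermitian holomorphic bundle with $q=q^*=q^2$ and $(1-q)\db q=0$, then $q$ is almost everywhere the orthogonal projection onto a coherent subsheaf. We may take this subsheaf to be saturated.

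\begin{prop}\label{cpt}
Assume that $\CE$ is stable and let $\eps_j\to0$. Let $q_j\in L^2_{1,\loc}(X^\circ)$ be self-adjoint endomorphisms with $0\le q_j\le1$, and put $p_j=1-q_j$. Suppose that $\db q_j=q_j^{1/2}\beta_jp_j^{1/2}$, where
\[
\int|\beta_j|^2dV_{\eps_j}\le\int\Tr\big((R_{\eps_j}-\lambda_{\eps_j})q_j\big)dV_{\eps_j}
\qquad\text{and}\qquad\int\Tr(p_jq_j)\,dV_{\eps_j}\to0 .
\]
Then a subsequence of $q_j$ converges almost everywhere to $0$ or to $\Id$.
\end{prop}

\begin{proof}
By \eqref{R}, the $\beta_j$ are bounded in $L^2_\loc$, and $|D'q_j|=|\db q_j|\le|\beta_j|$. Along a subsequence, $q_j\to q$ weakly in $L^2_{1,\loc}$ and almost everywhere, and $\beta_j\to\beta$ weakly in $L^2_\loc$. The last hypothesis gives $q^2=q$. Hence $\db q=q\beta(1-q)$, so that $(1-q)\db q=0$ and $|\db q|\le|\beta|$.

By lower semicontinuity and dominated convergence,
\[
\int|\db q|^2dV_0\le\int\Tr\big((R_0-\lambda_0)q\big)dV_0 .
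\]
By the regularity theorem and Lemma~\ref{CW}, either $q=0$ or $q$ projects onto a subsheaf of $\CE$ whose slope is at least that of $\CE$. In the second case, stability forces $q=\Id$.
\end{proof}

\begin{cor}\label{open}
If $\CE$ is stable, then $E$ is $\gamma_\eps$-stable for all small $\eps>0$.
\end{cor}

\begin{proof}
Otherwise, let $q_j$ be the projections onto saturated destabilizing subsheaves along a sequence $\eps_j\to0$. They satisfy the hypotheses of Proposition~\ref{cpt} with $\beta_j=\db q_j$. But $1\le\Tr q_j\le r-1$.
\end{proof}

\section{Singular Hermite--Einstein metrics on stable sheaves}\label{s5}

\subsection{A resolvent identity}
Let $h_0$ and $h=h_0H$ be any two smooth metrics on a holomorphic bundle, and write $R(h)=\tr_\gamma i\Theta(h)$ for a hermitian metric $\gamma$ on the base. For $t\in\mathbb R$, put
\[
q_t=e^t(e^t+H)^{-1},\qquad p_t=1-q_t,\qquad\beta_t=q_t^{-1/2}(\db q_t)\,p_t^{-1/2}.
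\]

\begin{lem}
One has
\begin{equation}\label{key}
\Delta_\gamma\log\det(e^t+H)=|\beta_t|^2+\Tr\big((R(h_0)-R(h))\,p_t\big).
\end{equation}
\end{lem}

\begin{proof}
Drop the index $t$ and let $u=\log\det(e^t+H)$. Since $H=e^t(q^{-1}-1)$,
\[
\Gamma:=H^{-1}D'H=-p^{-1}(D'q)\,q^{-1},\qquad\Tr(p\Gamma)=-\pl\log\det q=\pl u .
\]
Apply $\db$ and use $\db\Gamma=\Theta(h)-\Theta(h_0)$. This gives
\[
\db\pl u=\Tr(\beta\wedge\beta^*)+\Tr\big(p\,(\Theta(h)-\Theta(h_0))\big).
\]
Multiply by $-i$ and take the trace with respect to $\gamma$.
\end{proof}

\subsection{Uniform estimates}
The theorem of Li and Yau \cite{LY} states that a stable bundle on a compact Gauduchon manifold has a Hermite--Einstein metric. By Corollary~\ref{open}, for small $\eps>0$ there is thus a metric $h_\eps=h_0H_\eps$ on $E$ with $R(h_\eps)=\lambda_\eps\Id$. Put $f_\eps=-\log\det H_\eps$, and scale $h_\eps$ so that $\min f_\eps=0$. Integrating \eqref{key} over $\hX$ gives
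\begin{equation}\label{energy}
\int|\beta_t|^2dV_\eps=\int\Tr\big((R_\eps-\lambda_\eps)q_t\big)dV_\eps\qquad(t\in\mathbb R).
\end{equation}

\begin{thm}\label{est}
For all small $\eps>0$,
\[
0\le f_\eps\le-C\vph_Z,\qquad e^{C\vph_Z}\le H_\eps\le C,\qquad\int\frac{|D'\log H_\eps|^2}{-\vph_Z}\,dV_\eps\le C .
\]
\end{thm}

\begin{proof}
\textbf{Step 1: the determinant.} We have $\Delta f_\eps=r\lambda_\eps-\Tr R_\eps$. By \eqref{R}, both $-f_\eps$ and $f_\eps+C_1\vph_Z$ satisfy $\Delta u\ge-C$. Corollary~\ref{mean} applied to the first gives $\int_Kf_\eps\,\hw^n\le C$. Applied to the second, it then gives $f_\eps+C_1\vph_Z\le C$.

\textbf{Step 2: the upper bound.} Let $u_\eps=\log\det(1+H_\eps)$ and $\ell_\eps=\max u_\eps$. By \eqref{key} and \eqref{R}, $\Delta u_\eps\ge-C$. Suppose that $\ell_j:=\ell_{\eps_j}\to\infty$ for some $\eps_j\to0$. By Corollary~\ref{mean}, we may assume that $u_j/\ell_j\to1$ almost everywhere on $K$.

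Diagonalizing $H_j$ shows that $\int_{\mathbb R}\Tr(p_tq_t)\,dt=r$ at every point. So we can choose
\[
t_j\in\Big[\frac{\ell_j}{4r},\frac{\ell_j}{2r}\Big]\qquad\text{with}\qquad\int\Tr(p_{t_j}q_{t_j})\,dV_{\eps_j}\le\frac C{\ell_j}.
\]
By \eqref{energy} and Proposition~\ref{cpt}, a subsequence of $q_j=e^{t_j}(e^{t_j}+H_j)^{-1}$ tends almost everywhere to $0$ or to $\Id$.

The limit is not $0$. Indeed $\det H_j\le1$, so $H_j$ has an eigenvalue at most $1$, and $t_j\to\infty$. The limit is not $\Id$ either, because almost everywhere on $K$
\[
e^{-t_j}\big(1+\|H_j\|\big)\ge e^{u_j/r-\ell_j/2r}\longrightarrow\infty .
\]
This contradiction proves $H_\eps\le C$. Step 1 then gives $H_\eps\ge e^{C\vph_Z}$.

\textbf{Step 3: the gradient.} Write $H=H_\eps$. Diagonalizing again, we find
\[
\log H=\int_{\mathbb R}(\mathbf 1_{t>0}-q_t)\,dt,\qquad
\int_{\mathbb R}\|p_t\|\,\|q_t\|\,dt\le2+\log\big(\|H\|\,\|H^{-1}\|\big)\le-C\vph_Z .
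\]
Thus $\db\log H=-\int q_t^{1/2}\beta_tp_t^{1/2}dt$. The Cauchy--Schwarz inequality gives
\[
|D'\log H|^2=|\db\log H|^2\le-C\vph_Z\int_{\mathbb R}|\beta_t|^2dt .
\]
Now integrate \eqref{energy} in $t$, recalling that $\int\Tr(R_\eps-\lambda_\eps)\,dV_\eps=0$. By \eqref{R} and Step 2,
\[
\int\!\!\int_{\mathbb R}|\beta_t|^2\,dt\,dV_\eps=-\int\Tr\big((R_\eps-\lambda_\eps)\log H\big)dV_\eps\le C\int|\vph_Z|\,\hw^n<\infty .\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}
Uniqueness will follow from a Liouville property.

\begin{lem}\label{liou}
Let $\eps=0$. If $u\in C^\infty(X^\circ)$ satisfies $\Delta u\ge0$ and $u\le-A\vph_Z$ for some $A>0$, then $\Delta u=0$.
\end{lem}

\begin{proof}
Since $\vph_Z$ is quasi-psh, the current $\ddc\vph_Z$ has finite mass on $\hX$. Its part carried by $D$ has the form $\sum m_i[D_i]$ \cite[Ch.~III, \S2]{Dem}. The pairing of $\ddc\vph_Z$ with $\gamma_\eps^{n-1}$ vanishes. Letting $\eps\to0$ and using \eqref{exc}, we find that $\Delta\vph_Z$ is integrable on $X^\circ$, with integral zero.

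The function $w=u+2A\vph_Z$ tends to $-\infty$ along $D$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Then $\chi(w+k)$ has compact support in $X^\circ$, so
\[
0=\int\Delta\big(\chi(w+k)\big)\,dV_0\ge\int\chi'(w+k)\,(\Delta u+2A\Delta\vph_Z)\,dV_0 .
\]
Letting $k\to\infty$ gives $\int\Delta u\,dV_0\le0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
\textbf{Existence.} We recall the standard interior estimate, to show that it needs no K\"ahler condition. On a coordinate ball relatively compact in $X^\circ$, let $h$ be the matrix of $h_\eps$ in a holomorphic frame. By Theorem~\ref{est}, $C^{-1}\le h\le C$. Put
\[
\Gamma_k=h^{-1}\pl_kh,\qquad\nabla_k=\pl_k+[\Gamma_k,\cdot\,],\qquad Q=\sum_k|\Gamma_k|_h^2 .
\]
The equation $\gamma^{i\bar j}\pl_{\bar j}\Gamma_i=-\lambda_\eps$ and the Bianchi identity $\nabla_i\pl_{\bar j}\Gamma_k=\nabla_k\pl_{\bar j}\Gamma_i$ give
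\[
\gamma^{i\bar j}\pl_{\bar j}\nabla_i\Gamma_k=\gamma^{i\bar j}\nabla_i\pl_{\bar j}\Gamma_k=-(\pl_k\gamma^{i\bar j})\,\pl_{\bar j}\Gamma_i .
\]
Let $T^2=|\nabla\Gamma|^2+|\db\Gamma|^2$. For a cutoff function $\chi$, it follows that
\[
\Delta(\chi^2Q)\ge\chi^2T^2-C\chi TQ^{1/2}-CQ\ge-C'Q .
\]
The equation also reads $\Delta h=\gamma^{i\bar j}(\pl_{\bar j}h)h^{-1}\pl_ih-\lambda_\eps h$, so $\Delta\Tr h\ge cQ-C$. The maximum principle applied to $\chi^2Q+A\Tr h$, with $A$ large, bounds $\chi^2Q$. Linear elliptic estimates then bound all derivatives of $h$.

A subsequence of $H_\eps$ therefore converges in $C^\infty_\loc(X^\circ)$ to a solution $H$ of (i). It inherits the bounds of Theorem~\ref{est}, the last one by Fatou's lemma. Since $\vph_Z$ is integrable, we can multiply $H$ by a constant to achieve $\int f\,\om_G^n=0$. As $S=e^{f/r}H$, all of (ii) follows.

\textbf{Uniqueness.} Let $h_1$ and $h_2=h_1\Phi$ satisfy (i) and (ii), with constants $\lambda_1\ge\lambda_2$. By (ii), the function $u=\log\det(1+\Phi)$ satisfies $u\le-C\vph_Z$. Applying \eqref{key} to the pair $(h_1,h_2)$ with $t=0$ gives
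\[
\Delta u=|\beta_0|^2+(\lambda_1-\lambda_2)\Tr p_0\ge0 .
\]
By Lemma~\ref{liou}, $\beta_0=0$, so $\Phi$ is holomorphic. Its characteristic polynomial has real holomorphic coefficients, so its eigenvalues are constant.

If two eigenvalues were distinct, a spectral projector would split $\CE|_{X^\circ}$. The splitting would extend to $X$ because $\CE$ is reflexive. Degrees add in direct sums, so this would contradict stability. Hence $\Phi$ is a constant multiple of the identity, and the normalization of $f$ gives $\Phi=\Id$.
\end{proof}

\end{document}
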